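\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\MPS}{\mathrm{MPS}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Equations of hidden Markov models and matrix product states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13P25, 14N07, 15A69, 62R01}

\begin{document}

\begin{abstract}
We study two families of varieties of tensors in which the same parameters are used at every position: hidden Markov models and uniform matrix product states. Bray and Morton conjectured that the ideal of a hidden Markov model is generated in low degree. We show that there is no bound independent of the length, even for set-theoretic equations. With $D \ge 7$ hidden states and at least $D$ outputs, the model of length $N \ge 8$ meets a certain plane in a curve of degree $N-2$. We also prove that uniform matrix product states of bond dimension $D \ge 8$ and physical dimension at least $D^2$ are not defined in bounded degree.
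\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{bray-morton}, Bray and Morton investigated the polynomial relations among the output probabilities of a hidden Markov model. They computed small cases and conjectured that, for every such model, the relations are generated by ones of low degree. Bounds that do not depend on the number of observations have since been established for several neighboring families of tensors \cite{allman-rhodes,draisma-kuttler,sam}. In this paper, we show that no such bound exists for hidden Markov models, or for their quantum counterparts, the uniform matrix product states. We now state the results precisely.

\subsection{The models}

Let $V=\bC^q$, let $H$ be a set of $D$ {\bf states}, and let $N \ge 3$. Given functions $\alpha \colon H \to \bC$, $t \colon H \times H \to \bC$ and $s \colon H \to V$, put
\[
p(\alpha,t,s)=\sum_{h \in H^N} \alpha(h_1)\, t(h_1,h_2) \cdots t(h_{N-1},h_N)\; s(h_1) \otimes \cdots \otimes s(h_N) \in V^{\otimes N}.
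\]
The parameters are {\bf stochastic} if $\alpha$, the rows of $t$, and the vectors $s(h)$ are probability vectors. In that case $p(\alpha,t,s)$ is the joint distribution of the first $N$ outputs of a hidden Markov process. We write $\HM^{\st}_N(D,V)$ for the Zariski closure of the set of these distributions, and $\HM_N(D,V)$ for the closure of the set of all $p(\alpha,t,s)$. These are the {\bf stochastic} and the {\bf unconstrained hidden Markov model}.

Given an $H \times H$ matrix $A$ with entries in $V$, put
\[
\tr_N(A)=\sum_{h \colon \bZ/N \to H} A_{h_0h_1} \otimes A_{h_1h_2} \otimes \cdots \otimes A_{h_{N-1}h_0} \in V^{\otimes N}.
\]
The Zariski closure of the set of these tensors is the variety $\MPS_N(D,V)$ of {\bf uniform matrix product states} of bond dimension $D$ and physical dimension $q$.

An {\bf equation} of a variety is a polynomial that vanishes on it. A variety is {\bf defined in degree $\le d$} if it is the common zero set of its equations of degree $\le d$. This is weaker than asking that its ideal be generated in degree $\le d$.

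\begin{remark}
Initial weights are sometimes omitted from the unconstrained model. This does not change the variety: if $\alpha$ has no zeros, then $p(\alpha,t,s)=p(1,t',s')$ with $s'(h)=\alpha(h)s(h)$ and $t'(h,h')=t(h,h')/\alpha(h')$.
\end{remark}

\subsection{The variety $\HM_N$}

Equations of hidden Markov models were studied further by Sch\"onhuth \cite{schonhuth}, who used determinantal conditions to identify generic binary-valued processes, and by Critch \cite{critch}, who treated two hidden states and binary outputs. As far as we know, no lower bound on their degrees that grows with $N$ has appeared. We prove the following.

\begin{theorem} \label{mainthm:hm}
Suppose that $q \ge D \ge 7$ and $N \ge 8$. There is an affine plane $\Pi \subset V^{\otimes N}$, with coordinates $\lambda,\mu$, such that
\[
\Pi \cap \HM^{\st}_N(D,V)=\Pi \cap \HM_N(D,V)=\{\mu=\lambda^{N-2}\}.
\]
Moreover, the point $(\lambda,\mu)=(0,1)$ is a strictly positive probability distribution.
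\end{theorem}

A polynomial of degree less than $N-2$ that vanishes on this curve vanishes on all of $\Pi$. We therefore obtain:

\begin{corollary} \label{cor:hm}
Under the same hypotheses, there is a strictly positive probability distribution that satisfies all equations of $\HM^{\st}_N(D,V)$ of degree less than $N-2$, but does not lie in $\HM_N(D,V)$. In particular, neither model is defined in degree $\le N-3$, and every generating set of either ideal contains a polynomial of degree at least $N-2$.
\end{corollary}

So the conjecture of Bray and Morton fails even if ``low degree'' is only taken to mean ``degree bounded independently of $N$.'' For the unconstrained model, six states are enough (Proposition~\ref{prop:plane}).

The idea of the proof is to find a limit of models in which one transition weight $\lambda$ is visible in exactly two coordinates, once as $\lambda$ and once as $\lambda^{N-2}$. A congruence condition on the lengths of walks excludes the intermediate powers. Equations of low degree then cannot tell that the two coordinates are related.

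\subsection{The variety $\MPS_N$}

Equations of $\MPS_N(D,V)$ have been computed in small cases by Critch and Morton \cite{critch-morton} and by Czapli\'nski, Micha{\l}ek, and Seynnaeve \cite{cms}. The linear ones are studied in \cite{dms}. Here too, the degrees cannot be bounded:

\begin{theorem} \label{mainthm:mps}
Suppose that $D \ge 8$ and $q \ge D^2$, and let $N \ge 3(D-2)$ satisfy $N \equiv -1 \pmod{D-2}$. Then there is a tensor outside $\MPS_N(D,V)$ that satisfies all equations of $\MPS_N(D,V)$ of degree less than $N/(D-3)$.
\end{theorem}

The construction is similar to the previous one, but it is harder to show that the resulting tensors are not in the variety. For $q=D^2$, we do this by proving that they sweep out a different irreducible variety whose dimension is at least that of $\MPS_N(D,V)$.

\subsection{Applications and motivations}

\begin{itemize}
\item If $t$ and $s$ may vary with the position, one gets the general Markov model on a caterpillar tree. Its ideal is generated in degree bounded independently of $N$, by work of Allman--Rhodes \cite{allman-rhodes} and Draisma--Kuttler \cite{draisma-kuttler}. If instead $t$ is required to be the identity matrix, one gets a secant variety of a Veronese variety, and the same conclusion is a theorem of Sam \cite{sam}. Theorem~\ref{mainthm:hm} shows that boundedness fails for the model that lies between these two.

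\item One reason to look for equations is to test whether a distribution belongs to a model. By Corollary~\ref{cor:hm}, tests of bounded degree do not characterize the Zariski closure of the model, even inside the open probability simplex.

\item For $q=D^2$, the variety $\MPS_N(D,V)$ is the closure of the $\GL(V)$-orbit of the iterated matrix multiplication tensor. Theorem~\ref{mainthm:mps} thus gives a lower bound on the degree of the equations of this orbit closure.
\end{itemize}

\subsection{Open problems}

\subsubsection{Rate of growth}
The variety $\HM_N(D,V)$ is parametrized by polynomials of degree $2N-1$ in $D^2+Dq$ variables, so it is defined in degree at most $(2N-1)^{D^2+Dq}$ (see \cite{heintz}). Our lower bound is linear in $N$. Does the true exponent tend to infinity with $D$?

\subsubsection{Small alphabets}
Our arguments need $q \ge D$ and $q \ge D^2$, respectively. We do not know if the theorems have analogues for $q=2$ and large $D$. We also do not know the smallest $D$ for which the degrees are unbounded.

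\subsection{Outline}

In \S\ref{sec:background}, we collect some elementary facts. We prove Theorem~\ref{mainthm:hm} in \S\ref{sec:hm} and Theorem~\ref{mainthm:mps} in \S\ref{sec:mps}. These two sections can be read independently.

\subsection{Notation}

\begin{itemize}
\item We often omit tensor signs. Thus a word $e_1e_2 \cdots e_N$ in vectors of $V$ denotes $e_1 \otimes \cdots \otimes e_N$, and $e^N$ denotes $e^{\otimes N}$.
\item The definitions of $\HM_N(D,V)$ and $\MPS_N(D,V)$ make sense for any finite-dimensional complex vector space $V$, and we use them in that generality.
\end{itemize}

\section{Background} \label{sec:background}

\subsection{Change of alphabet}

Let $X(V)$ denote either $\HM_N(D,V)$ or $\MPS_N(D,V)$. It is an irreducible closed cone. The image of a polynomial map is constructible, so $X(V)$ is also the closure of the parametrized set in the classical topology. A linear map $g \colon V \to V'$ carries $X(V)$ into $X(V')$, since we can apply $g$ to the vectors $s(h)$ or $A_{ij}$. In particular, the space of equations of $X(V)$ of degree at most $d$ is stable under $\GL(V)$.

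\begin{lemma} \label{lem:restrict}
If $U \subset V$ is a subspace, then $X(V) \cap U^{\otimes N}=X(U)$.
\end{lemma}

\begin{proof}
Apply the above to the inclusion $U \to V$ and to a projection $V \to U$.
\end{proof}

\subsection{Degenerations}

Both models are sums over walks in a directed graph. We produce points in their closures by giving each edge a {\bf cost} $m$ and a weight proportional to $\epsilon^m$, and letting the positive real number $\epsilon$ tend to $0$. After rescaling, only the walks of minimum cost survive. This is the tropical point of view on graphical models developed in \cite{pachter-sturmfels}. We combine it with the following observation.

\begin{lemma} \label{lem:curve}
Let $f(\lambda,\mu)$ be a polynomial of degree less than $n$ in $\lambda$. If $f(\lambda,\lambda^n)=0$ for all $\lambda \ne 0$, then $f=0$.
\end{lemma}

\begin{proof}
The monomials $\lambda^i\mu^j$ with $i<n$ specialize to distinct powers of $\lambda$.
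\end{proof}

\section{Hidden Markov models} \label{sec:hm}

\subsection{Markov tensors}

In this section we identify the $D$ states with linearly independent vectors of $V$, and let $U$ be their span. A {\bf Markov tensor} is a tensor of the form
\[
\sum_{h \in H^N} \alpha(h_1)\, t(h_1,h_2) \cdots t(h_{N-1},h_N)\, \beta(h_N)\; h_1h_2 \cdots h_N,
\]
with $\alpha,\beta \colon H \to \bC$ and $t \colon H \times H \to \bC$. Let $Y \subset U^{\otimes N}$ be the closure of the set of Markov tensors. It is stable under permutations of the states. If $\beta$ has no zeros, the tensor above equals $p(\alpha,t',s)$ with $s(h)=\beta(h)h$ and $t'(h,h')=t(h,h')/\beta(h)$. Hence $Y \subset \HM_N(D,V)$.

The next proposition is a partial converse. Its proof adapts to limits the simultaneous diagonalization argument that is used to prove identifiability of such models; see \cite{chang}.

\begin{proposition} \label{prop:rigid}
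Let $T=\sum_{h \in H} P_h \otimes h \otimes S_h$, where the $P_h \in U$ are linearly independent and the $S_h \in U^{\otimes (N-2)}$ are linearly independent. If $T \in \HM_N(D,V)$, then $T \in Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:restrict}, $T$ is the limit of a sequence $T_n=p(\alpha_n,t_n,s_n)$ with $s_n \colon H \to U$. Grouping the terms of $T_n$ according to the second state, we can write
\[
T_n=\sum_{h \in H} P_{n,h} \otimes s_n(h) \otimes S_{n,h}.
\]
Choose linear maps $U \to \bC^H$ and $U^{\otimes(N-2)} \to \bC^H$ that send $P_h$ and $S_h$, respectively, to the standard basis vector indexed by $h$. Apply them to the outer factors, and apply a functional $\phi \in U^*$ to the middle factor. This turns $T$ and $T_n$ into $H \times H$ matrices
\[
T(\phi)=\diag(\phi(h)), \qquad T_n(\phi)=A_n \diag(\phi(s_n(h)))\, B_n,
\]
where $A_n$ and $B_n$ do not depend on $\phi$.

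Let $\phi_0$ take the value $1$ on every state. Then $T_n(\phi_0)$ tends to the identity matrix. So for large $n$, the matrices $A_n$ and $B_n$ are invertible and the numbers $\kappa_n(h)=\phi_0(s_n(h))$ are nonzero. Define $g_n \in \End(U)$ by $g_n(h)=s_n(h)/\kappa_n(h)$. We have
\[
A_n \diag(\phi(g_nh))\, A_n^{-1}=T_n(\phi)\,T_n(\phi_0)^{-1} \longrightarrow \diag(\phi(h)).
\]
Taking characteristic polynomials gives
\[
\prod_{h}(x-\phi(g_nh)) \longrightarrow \prod_h (x-\phi(h)) \qquad \text{for all } \phi \in U^*.
\]
The roots of a convergent sequence of monic polynomials are bounded, so the $g_n$ are bounded. Passing to a subsequence, we may assume $g_n \to g$. Then $\prod_h(x-\phi(gh))=\prod_h(x-\phi(h))$ as polynomials in $x$ and $\phi$. By unique factorization, $g$ permutes the states.

Finally, $T_n=g_n^{\otimes N}M_n$, where $M_n$ is the Markov tensor with initial weights $\alpha_n$, transition weights $\kappa_n(h)t_n(h,h')$, and final weights $\kappa_n$. Since $g$ is invertible, $M_n$ converges to $(g^{-1})^{\otimes N}T$. This limit lies in $Y$, and therefore so does $T$.
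\end{proof}

\subsection{A plane of tensors} \label{ss:plane}

Suppose that $D \ge 6$ and $N \ge 8$. Name six of the states $c_0,c_1,c_2,u,v,w$, and let $O$ be the set of the remaining ones. Subscripts of $c$ are read modulo $3$. Define the following words of length $N$, where $k \in \{0,1,2\}$ and $a \in \{v,w\}$:
\begin{align*}
\gamma_k &= c_{1+k}\,c_{2+k} \cdots c_{N+k}, & \gamma' &= u\,u\,u\,c_6\,c_7 \cdots c_{N+2}, \\
x_a &= c_1c_2 \cdots c_{N-2}\,u\,a, & y_a &= c_2c_3 \cdots c_{N-2}\,u\,a\,a, & z_a &= u\,a^{N-1}.
\end{align*}
Put
\begin{equation} \label{eq:plane}
\begin{split}
T(\lambda,\mu)={}&\gamma_0+\gamma_1+\gamma_2+\gamma'+v^N+w^N+\sum_{o \in O}o^N \\
&+(x_v+\lambda y_v+\mu z_v)+(x_w+y_w+z_w).
\end{split}
\end{equation}

\begin{proposition} \label{prop:plane}
The tensor $T(\lambda,\mu)$ lies in $\HM_N(D,V)$ if and only if $\mu=\lambda^{N-2}$.
\end{proposition}

To prove this, we first realize the words in \eqref{eq:plane} as the cheapest walks in a graph. Put $(a_0,a_1,a_2)=(0,-1,4)$. The allowed transitions and their costs are as follows, where $o \in O$:
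\[
\begin{array}{c|ccccccc}
\text{transition} & c_n \to c_{n+1} & c_{N-2} \to u & u \to c_0 & u \to u & u \to a & a \to a & o \to o \\ \hline
\text{cost} & 0 & 0 & N-2 & 2 & 0 & 1 & 0
\end{array}
\]
Starting at $c_{1+k}$ costs $a_k$, starting at $u$ costs $2-N$, starting at $v$ or $w$ costs $1-N$, and starting in $O$ costs $0$. Ending at $c_{N+k}$ costs $-a_k$, ending at $v$, at $w$, or in $O$ costs $0$, and ending at $u$ is not allowed. The cost of an allowed walk $h_1 \cdots h_N$ is the sum of its starting, transition, and ending costs.

\begin{lemma} \label{lem:cost1}
Every allowed walk has cost $\ge 0$. The walks of cost $0$ are exactly the words that appear in \eqref{eq:plane}.
\end{lemma}

\begin{proof}
Let $F_n$ be the starting cost plus the cost of the first $n-1$ transitions. Say that the walk is on {\bf strand} $k$ at position $n$ if $h_n=c_{n+k}$. We claim that in this case $F_n \ge a_k$, with equality if and only if $h_1 \cdots h_n$ is a prefix of $\gamma_k$, or $k=2$ and it is a prefix of $\gamma'$.

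We use induction on $n$. The case $n=1$ is clear, and a transition $c_j \to c_{j+1}$ changes neither the strand nor $F$. So assume $h_{n-1}=u$ and $h_n=c_0$, in which case $k \equiv -n \pmod 3$. First suppose that $h_1=\cdots=h_{n-1}=u$. Then $F_n=2(n-2)$. For $n=2,3,4$ the pair $(F_n,a_k)$ is $(0,-1)$, $(2,0)$, $(4,4)$, and for $n \ge 5$ we have $F_n \ge 6>a_k$. Otherwise, the walk came to $u$ from $c_{N-2}$, and induction gives $F_n \ge -1+(N-2) \ge 5>a_k$. This proves the claim.

It follows that a walk ending at $c_0$, $c_1$, or $c_2$ has cost $\ge 0$, with equality exactly for $\gamma_0,\gamma_1,\gamma_2,\gamma'$. The constant walks $v^N$, $w^N$, and $o^N$ have cost $0$. Every other allowed walk ends in $u^ma^{\ell}$ with $a \in \{v,w\}$ and $m,\ell \ge 1$; take $m$ maximal. If $m+\ell=N$, the cost is
\[
(2-N)+2(m-1)+(\ell-1)=m-1,
\]
which vanishes only for $z_a$. If $m+\ell<N$, the walk is at $c_{N-2}$ in position $N-m-\ell$, so it is on strand $k \equiv j \pmod 3$ there, where $j=m+\ell-2$. By the claim, the cost is at least
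\[
a_k+2(m-1)+(\ell-1)=(a_k+j)+(m-1).
\]
Now $a_k+j$ is $0$ for $j=0,1$, and is positive for $j \ge 2$. So the cost is $\ge 0$. It vanishes exactly when $m=1$, $j \in \{0,1\}$, and the walk follows $\gamma_j$ until it moves to $u$. These walks are $x_a$ and $y_a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Let $\lambda \ne 0$. Give each allowed start, transition, and end the weight $\epsilon^m$, where $m$ is its cost, and give all others the weight $0$. Then multiply $t(v,v)$ by $\lambda$ and $\alpha(v)$ by $\lambda^{1-N}$. By Lemma~\ref{lem:cost1}, the resulting Markov tensor tends to $T(\lambda,\lambda^{N-2})$ as $\epsilon \to 0$. Since $Y$ is closed, we get $T(\lambda,\lambda^{N-2}) \in Y \subset \HM_N(D,V)$ for all $\lambda$, including $\lambda=0$.

Conversely, suppose that $T(\lambda,\mu) \in \HM_N(D,V)$. Group the words of \eqref{eq:plane} by their second letter. This gives $T(\lambda,\mu)=\sum_h P_h \otimes h \otimes S_h$ with
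\[
P_{c_{2+k}}=c_{1+k}, \quad P_u=u, \quad P_v=v+\mu u, \quad P_w=w+u, \quad P_o=o.
\]
These vectors are linearly independent. Each $S_h$ is nonzero, and all of its words begin with the same letter, namely $c_{3+k}$ if $h=c_{2+k}$ and $h$ otherwise. So the $S_h$ are linearly independent as well. By Proposition~\ref{prop:rigid}, $T(\lambda,\mu) \in Y$.

Write $[x]$ for the coefficient of the word $x$ in a tensor. For a Markov tensor and $a \in \{v,w\}$, put $R_a=t(u,a)\beta(a)$. Then
\[
[x_a]=Q_1R_a, \qquad [y_a]=Q_2R_a\,t(a,a), \qquad [z_a]=\alpha(u)R_a\,t(a,a)^{N-2},
\]
where $Q_1$ and $Q_2$ do not depend on $a$. Hence the equation
\[
[z_v]\,[y_w]^{N-2}\,[x_v]^{N-3}=[z_w]\,[y_v]^{N-2}\,[x_w]^{N-3}
\]
holds on $Y$. For $T(\lambda,\mu)$, it reads $\mu=\lambda^{N-2}$.
\end{proof}

\subsection{Stochastic parameters}

Now let $V=\bC^q$. Let $V_0 \subset V$ be the hyperplane of vectors whose coordinates sum to $0$, and let $e \in V$ be the uniform distribution.

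\begin{lemma} \label{lem:stochastic}
If $T' \in \HM_N(D-1,V_0)$, then $e^N+T' \in \HM^{\st}_N(D,V)$.
\end{lemma}

\begin{proof}
The stochastic parameters are Zariski dense among the complex parameters for which $\alpha$, the rows of $t$, and the vectors $s(h)$ all have sum $1$. So we may use the latter. We may also assume $T'=p(\alpha,t,s)$ for a set $H'$ of $D-1$ states, with $s(h) \in V_0$. Add a state $o$. For $h,h' \in H'$, put
\begin{align*}
\tilde\alpha(h)&=\epsilon^N\alpha(h), & \tilde t(h,h')&=t(h,h'), \quad \tilde t(o,h)=0, & \tilde s(h)&=e+\epsilon^{-1}s(h).
\end{align*}
Put $\tilde s(o)=e$, and define $\tilde\alpha(o)$ and the entries $\tilde t(-,o)$ by requiring the sums to be $1$. The walks that start at $o$ contribute $\tilde\alpha(o)e^N$ to $p(\tilde\alpha,\tilde t,\tilde s)$. The walks that stay in $H'$ contribute $T'+O(\epsilon)$, and the remaining walks contribute $O(\epsilon)$. So $p(\tilde\alpha,\tilde t,\tilde s) \to e^N+T'$ as $\epsilon \to 0$.
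\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:hm}]
Since $D \ge 7$, we can pick a state $o \in O$. Identify $o$ with $e$, and identify the other $D-1$ states with linearly independent real vectors in $V_0$. This is possible because $q \ge D$. Let $\Pi$ be the plane of tensors $T(\lambda,\mu)$.

We have $T(\lambda,\mu)=e^N+T'(\lambda,\mu)$, where $T'(\lambda,\mu) \in V_0^{\otimes N}$ is the tensor \eqref{eq:plane} formed from the $D-1 \ge 6$ states other than $o$. By Proposition~\ref{prop:plane}, $T'(\lambda,\lambda^{N-2}) \in \HM_N(D-1,V_0)$. Lemma~\ref{lem:stochastic} and a second application of Proposition~\ref{prop:plane} give
\[
\{\mu=\lambda^{N-2}\} \subset \Pi \cap \HM^{\st}_N(D,V) \subset \Pi \cap \HM_N(D,V)=\{\mu=\lambda^{N-2}\}.
\]
The coordinates of $T(0,1)$ are real and sum to $1$. They are all positive if the vectors chosen in $V_0$ are short enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hm}]
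By Lemma~\ref{lem:curve}, an equation of $\HM^{\st}_N(D,V)$ of degree less than $N-2$ vanishes on all of $\Pi$. Take the distribution $T(0,1)$.
\end{proof}

\section{Uniform matrix product states} \label{sec:mps}

In this section we prove Theorem~\ref{mainthm:mps}. By Lemma~\ref{lem:restrict}, we may assume $q=D^2$. Put $r=D-2$, so that $r \ge 6$, $N \ge 3r$, and $N \equiv -1 \pmod r$. Write $X=\MPS_N(D,V)$.

\subsection{Deficits}

Let $H=\bZ/r \amalg \{v,w\}$, and call the elements of $\bZ/r$ the {\bf main} vertices. We consider the complete directed graph on $H$, with loops, and identify its $D^2$ edges with a basis of $V$. A {\bf closed walk} is a function $\bZ/N \to H$; we identify it with its word of edges in $V^{\otimes N}$. Let $b=(v,v)$.

Define $\varphi \colon H \to \bZ/r$ to be the identity on the main vertices, with $\varphi(v)=0$ and $\varphi(w)=3$. The {\bf deficit} of an edge $(i,j)$ is the integer $\delta(i,j)$ with
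\[
0 \le \delta(i,j) \le r-1, \qquad \delta(i,j) \equiv \varphi(i)+1-\varphi(j) \pmod r.
\]
Every loop has deficit $1$, and we have
\[
\delta(v,w)=r-2, \qquad \delta(w,v)=4 \le r-2.
\]
For $i \in H$, let $i^-$ and $i^+$ be the main vertices with $\delta(i^-,i)=\delta(i,i^+)=0$. The deficit of a path is the sum of the deficits of its edges. For a path that returns to its starting point, it is congruent to the number of edges modulo $r$. So a closed walk has deficit at least $r-1$. This inequality is an instance of Gomory's fractional cut \cite{gomory}.

An edge is {\bf main} if both of its ends are main, and is an {\bf entry} if it goes from a main vertex to $v$ or $w$. Give an edge of deficit $\delta$ the cost
\[
\frac{N}{r-1}\,\delta \ \text{ if it is main}, \qquad \delta+N-r+1 \ \text{ if it is an entry}, \qquad \delta \ \text{ otherwise}.
\]

\begin{lemma} \label{lem:cost2}
Every closed walk has cost at least $N$. Equality holds exactly for the following walks:
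\begin{enumerate}
\item[\rm (I)] those of deficit $r-1$ that use only main edges;
\item[\rm (II)] those of deficit $r-1$ that have exactly one entry and whose main edges all have deficit $0$;
\item[\rm (III)] the two constant walks at $v$ and at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement is clear for walks that use only main edges. A walk inside $\{v,w\}$ uses $(v,w)$ and $(w,v)$ equally often. These two edges together cost $r+2>2$, while loops cost $1$. So the cost is at least $N$, with equality only in case (III). Any other walk has an entry. Since $N/(r-1)>1$, its cost is at least its deficit plus $N-r+1$ times the number of entries, with equality only if its main edges have deficit $0$. This gives (II).
\end{proof}

We call these walks {\bf tight}, and we call a path tight if it occurs in a tight walk. An {\bf excursion} is a path with main endpoints whose interior vertices form a nonempty sequence in $\{v,w\}$. Edges inside $\{v,w\}$ have positive deficit, so an excursion of deficit $r-1$ has at most $r+1$ edges and at most $r$ interior vertices. A {\bf core} is a path of deficit $r-1$ that is either an excursion, or consists of at most $r+1$ main edges.

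\begin{lemma} \label{lem:core}
Every core can be completed to a tight walk by adding at least $r$ main edges, all of deficit $0$.
\end{lemma}

\begin{proof}
Return to the starting point along at most $r-1$ main edges of deficit $0$. The resulting path has at most $2r$ edges, and their number is congruent to $r-1$, hence to $N$, modulo $r$. Since $N \ge 3r$, adding one or more turns around the cycle $\bZ/r$ brings the length to $N$.
\end{proof}

\begin{lemma} \label{lem:tight}
Let $i,k \in H$.
\begin{enumerate}
\item[\rm (a)] If $j$ is main, then $i \to j \to j^+$ and $j^- \to j \to k$ are tight.
\item[\rm (b)] Let $j \in \{v,w\}$. Then $i \to j \to j$ is tight if $\delta(i,j) \le r-2$, and $j \to j \to k$ is tight if $\delta(j,k) \le r-2$.
\item[\rm (c)] Every edge is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the first path in (a) and in (b); the second is handled in the same way, with the order of the steps reversed. Put $\ell=r-1-\delta(i,j)$.

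(a) Take $\ell$ loops at $i$ followed by $(i,j)$, preceded by $(i^-,i)$ if $i$ is not main. This is a core. Its completion from Lemma~\ref{lem:core} continues with $(j,j^+)$.

(b) Take $(i,j)$, then $\ell \ge 1$ loops at $j$, then $(j,j^+)$, preceded by $(i^-,i)$ if $i$ is not main. This is a core.

(c) Edges with a main end are covered by (a), and the other four by (b).
\end{proof}

\subsection{Equations of low degree}

Define
\[
T(\lambda,\mu)=\mu\, b^N+\sum_{W \ne b^N} \lambda^{n(W)}\,W,
\]
where the sum is over tight walks and $n(W) \le r-1$ is the number of times that $W$ uses $b$. Let $Z$ be the closure of the set of all $g^{\otimes N}T(1,\mu)$, with $g \in \GL(V)$ and $\mu \in \bC$. It is irreducible.

\begin{proposition} \label{prop:low}
Every equation of $X$ of degree less than $N/(r-1)$ vanishes on $Z$.
\end{proposition}

\begin{proof}
Let $A_{ij}$ be the edge $(i,j)$ multiplied by $\epsilon^{m-1}$, where $m$ is its cost, and multiply $A_{vv}$ by a further factor $\lambda$. By Lemma~\ref{lem:cost2}, $\tr_N(A) \to T(\lambda,\lambda^N)$ as $\epsilon \to 0$. So this tensor lies in $X$. If $F$ is an equation of degree less than $N/(r-1)$, then $F(T(\lambda,\mu))$ has degree less than $N$ in $\lambda$, and so it vanishes identically by Lemma~\ref{lem:curve}. The same applies to every $\GL(V)$-translate of $F$.
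\end{proof}

\begin{lemma} \label{lem:flat}
The variety $X$ is not contained in $Z$.
\end{lemma}

\begin{proof}
Regard tensors as matrices through $V^{\otimes N}=V^{\otimes r} \otimes V^{\otimes (N-r)}$, and group closed walks $h$ by the pair $(h_0,h_r)$. Different groups occupy disjoint sets of rows and disjoint sets of columns. In the sum of all closed walks, which lies in $X$, each of the $D^2$ groups has rank $1$. So this tensor has rank $D^2$.

Now consider $T(1,\mu)$. Tight walks are the walks of minimum cost, so those with $(h_0,h_r)=(i,j)$, if any exist, are obtained by joining any cheapest path of length $r$ from $i$ to $j$ to any cheapest path of length $N-r$ from $j$ to $i$. Thus each group other than $(v,v)$ has rank at most $1$. A walk of type (II) spends at most $r$ consecutive positions in $\{v,w\}$, so it cannot have both $h_0$ and $h_r$ there. Hence the group $(v,v)$ consists of $b^N$ alone, and the group $(v,w)$ is empty. So $T(1,\mu)$ has rank at most $D^2-1$, and the same is true of every point of $Z$.
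\end{proof}

\subsection{The dimension of $Z$}

Stabilizer computations have been used to recognize components of the boundary of an orbit closure, for example in \cite{lqy,huttenhain-lairez}. We use one to show that $Z$ is too large to lie in the boundary of the orbit that is dense in $X$. Put $T=T(1,1)$, the sum of all tight walks, and let $\End(V)$ act on $V^{\otimes N}$ by derivations.

\begin{proposition} \label{prop:stab}
The space of pairs $(\xi,\tau) \in \End(V) \oplus \bC$ with $\xi T+\tau b^N=0$ has dimension at most $D^2$.
\end{proposition}

For edges $e$ and $f$, let $\xi(e,f)$ be the coefficient of $f$ in $\xi(e)$. The tensor $\xi T$ is a sum over all ways to replace one edge $e$ of a tight walk by an edge $f$, with coefficient $\xi(e,f)$. A {\bf break} in a cyclic word of edges is a place where the head of an edge differs from the tail of the next one. The replacement creates no break if $f=e$. It creates one break if $e \ne f$ have the same tail or the same head, and two otherwise. The equation $\xi T+\tau b^N=0$ therefore splits into three independent systems, according to the number of breaks. We solve them in turn.

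\begin{lemma} \label{lem:two}
If $e$ and $f$ have different tails and different heads, then $\xi(e,f)=0$.
\end{lemma}

\begin{proof}
Replace $e$ by $f$ in a tight walk, which is possible by Lemma~\ref{lem:tight}(c). The resulting word arises in only one way: the two breaks determine the position that was changed, and the neighboring edges determine $e$. So its coefficient is $\xi(e,f)$.
\end{proof}

For an ordered pair of distinct vertices $(j,j')$, put
\[
x_i=\xi((i,j),(i,j')), \qquad y_k=\xi((j',k),(j,k)) \qquad (i,k \in H).
\]
As $(j,j')$ varies, these account for each coefficient $\xi(e,f)$ that creates one break exactly once.

\begin{lemma} \label{lem:one}
For each pair $(j,j')$, the possible values of the $x_i$ and $y_k$ form a space of dimension at most $1$.
\end{lemma}

\begin{proof}
Consider a word whose only break is $\cdots (i,j')\,(j,k) \cdots$. It can arise from just two closed walks, one through $i \to j \to k$ and one through $i \to j' \to k$. The first contributes $x_i$ if it is tight, and the second contributes $y_k$ if it is tight. The total contribution is $0$, which gives two rules:
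\begin{enumerate}
\item[(R1)] if $i \to j \to k$ is tight and $y_k=0$, then $x_i=0$;
\item[(R2)] if $i \to j' \to k$ is tight and $x_i=0$, then $y_k=0$.
\end{enumerate}
Every edge is tight, so (R2) shows that all $y_k$ vanish if all $x_i$ do, and (R1) shows the converse. It suffices to find one variable whose vanishing forces either all $x_i$ or all $y_k$ to vanish.

If $j$ is main, then $y_{j^+}=0$ forces all $x_i=0$, by (R1) and Lemma~\ref{lem:tight}(a). If $j'$ is main, then $x_{(j')^-}=0$ forces all $y_k=0$, by (R2) and the same lemma.

It remains to treat $\{j,j'\}=\{v,w\}$. Suppose that $y_j=0$. By (R1) and Lemma~\ref{lem:tight}(b), we have $x_i=0$ whenever $\delta(i,j) \le r-2$. This covers $i=j$, $i=j'$, and every main vertex except the unique one, $i_0$, with $\delta(i_0,j)=r-1$. We have $\delta(j',j^+)=\delta(j',j)-1 \le r-2$, so $j' \to j' \to j^+$ is tight. Since $x_{j'}=0$, rule (R2) gives $y_{j^+}=0$. Finally, $i_0 \to j \to j^+$ is a core, so (R1) gives $x_{i_0}=0$.
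\end{proof}

\begin{lemma} \label{lem:zero}
The possible values of $\tau$ and the $\xi(e,e)$ form a space of dimension at most $D$.
\end{lemma}

\begin{proof}
Write $\eta(e)=\xi(e,e)$. The equations say that $\eta$ sums to $0$ along every tight walk other than $b^N$, and that $N\eta(b)+\tau=0$. Suppose that $\eta$ vanishes on the $r$ main edges of deficit $0$ and on the two edges $(v^-,v)$ and $(w^-,w)$. These are $D$ linear conditions, and we show that they force $\eta=0$ and $\tau=0$. By Lemma~\ref{lem:core}, $\eta$ sums to $0$ along every core.

The core consisting of $r-1$ loops at a main vertex shows that $\eta$ vanishes on main loops. A main edge $e$ followed by $r-1-\delta(e)$ loops is a core, so $\eta$ vanishes on all main edges.

Next, let $j \in \{v,w\}$, and suppose we know that $\eta(j,j)=0$. For a main vertex $k$, the core formed by $(j^-,j)$, a suitable number of loops, and $(j,k)$ shows that $\eta(j,k)=0$. For a main vertex $i$, the core formed by $(i,j)$, a suitable number of loops, and $(j,j^+)$ then shows that $\eta(i,j)=0$.

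The constant walk at $w$ gives $\eta(w,w)=0$, so the previous paragraph applies to $w$. Since $\delta(v,w)=r-2$, the two paths
\[
v^- \to v \to w \to w \to w^+, \qquad v^- \to v \to v \to w \to w^+
\]
are cores. The first gives $\eta(v,w)=0$, and the second then gives $\eta(b)=0$. So the previous paragraph applies to $v$ too, and $\tau=0$. Finally, the core formed by $w^- \to w \to v$, then $r-5$ loops at $v$, then $(v,v^+)$, gives $\eta(w,v)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
By Lemmas~\ref{lem:two}, \ref{lem:one}, and~\ref{lem:zero}, the dimension is at most $D(D-1)+D=D^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm:mps}}

The differential of the map $(g,\mu) \mapsto g^{\otimes N}T(1,\mu)$ at $(1,1)$ is $(\xi,\tau) \mapsto \xi T+\tau b^N$. Its source has dimension $D^4+1$, so Proposition~\ref{prop:stab} gives
\[
\dim Z \ge D^4+1-D^2.
\]
On the other hand, the matrices $A$ form a space of dimension $D^4$, and $\tr_N(A)$ is unchanged when $A$ is conjugated by an element of $\PGL_D$. If the entries of $A$ form a basis of $V$, then its stabilizer in $\PGL_D$ is trivial. Hence
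\[
\dim X \le D^4-(D^2-1) \le \dim Z.
\]
If $Z$ were contained in the irreducible variety $X$, we would therefore have $Z=X$, contradicting Lemma~\ref{lem:flat}. So $Z$ contains a tensor outside $X$. By Proposition~\ref{prop:low}, this tensor satisfies all equations of $X$ of degree less than $N/(r-1)=N/(D-3)$. \qed

\end{document}
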